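\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Fx}{F_s^{\times}}
\newcommand{\Kal}{\mathrm{Kal}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\RigIsoc}{\mathrm{RigIsoc}}
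\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\coker}{coker}

\title[The Kaletha and Kottwitz gerbes of local and global fields]{A Tannakian description of the Kaletha and Kottwitz gerbes of all local and global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every local or global field $F$, we describe the representations of Kaletha's gerbe as graded vector spaces with explicit operators. A change of grading group gives Kottwitz's gerbe, or the product of the two. Over a number field these categories can be written down from the absolute Galois group and its decomposition groups, without a global Weil group and without choosing cocycles. We also construct models of Kaletha's gerbe over rings of $S$-integers, and we determine its simple representations and their endomorphism algebras.
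\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}
Two families of gerbes are used to rigidify inner forms in the Langlands program. Kottwitz \cite{Kot14} attaches to each local or global field $F$ a gerbe $\mc{E}_{\iso}$ banded by a pro-torus. Kaletha's gerbe $\mc{E}_{\Kal}$ has a profinite band and reaches every inner form, so it is the one needed for the refined local correspondence and the automorphic multiplicity formula of a general reductive group. It is defined in \cite{Kal16} for local fields of characteristic zero, in \cite{Kal18} for number fields, and in \cite{Dil23a, Dil23b} in positive characteristic. Each of these gerbes is specified by a class in $H^2$. One would like to know its representations concretely, in the way that the representations of $\mc{E}_{\iso}$ over a $p$-adic field are known to be isocrystals.

For $\mc{E}_{\Kal}$ over a $p$-adic field, this was achieved by Bertoloni Meli and Dillery \cite{BMD26}, who construct a category $\RigIsoc_F$ of graded modules with a Weil group action and classify its simple objects. Fargues \cite{Far22} had described the representations of $\mc{E}_{\iso}\times\mc{E}_{\Kal}$ in that case; see also \cite{DE26}. Over a global function field, Iakovenko \cite{Iak22} identifies $\Rep(\mc{E}_{\iso})$ with Drinfeld's isoshtukas, and Dillery \cite{Dil26} uses these to describe the product gerbe. All of these constructions start from a Frobenius automorphism, which a number field lacks. For number fields, Ta\"ibi \cite{Tai18} gives cocycles for $\mc{E}_{\Kal}$ in terms of a tower of compatibly chosen Tate cocycles, and Scholze \cite[\S 9]{Sch18} poses the problem of describing $\Rep(\mc{E}_{\iso})$ by linear algebra.

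We give one construction that covers both gerbes and all local and global fields. Let $\Gamma$ be the Galois group of a separable closure $F_s/F$, and let $\mc{F}$ be the group of locally constant functions $\Gamma\to\Z$. For a topological group $H$ mapping to $\Gamma$, let $B(H)$ be the abelian group generated by symbols $[f,h]$, with $f\in\mc{F}$ and $h\in H$. The symbols are additive in $f$ and satisfy
\[
[f,hh']=[f,h]+[fh,h']
\]
together with a continuity relation (Definition \ref{def:B}); here $fh$ is the right translate of $f$. The group $\Gamma$ acts by left translation of $f$, and the \emph{degree} of a symbol is $d[f,h]=f-fh$. Writing $W$ for Weil groups, put
\[
\begin{array}{lll}
A=B(W_F), & \mc{D}=\mc{F} & \text{if $F$ is local,}\\[3pt]
A=\ker\bigl(\prod'_v B(W_{F_v})\to B(W_F)\bigr),\quad & \mc{D}=\ker\bigl(\bigoplus_v\mc{F}\to\mc{F}\bigr)\quad & \text{if $F$ is global.}
\end{array}
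\]
In the global case both maps are sums over the places, and the maps $W_{F_v}\to\Gamma$ come from the set $\dot V$ of lifts of places that enters the definition of $\mc{E}_{\Kal}$. In either case the degree map $d\colon A\to\mc{D}$ has kernel $\Fx$. Let $\Lambda$ be its image.

\begin{thm}\label{thm:main}
Let $F$ be a local or global field, and let $Y$ be a $\Gamma$-stable subgroup of $\mc{D}_{\Q}$ containing $\Lambda$. Let $\mc{M}_F(Y)$ be the category of $Y$-graded $F_s$-vector spaces $M$ equipped with
\begin{itemize}
\item a smooth semilinear action of $\Gamma$ such that $\gamma M_y=M_{\gamma y}$;
\item a linear action $a\mapsto T_a$ of $A$, under which $M$ is finitely generated, such that $T_aM_y=M_{y+da}$, $\gamma T_a\gamma^{-1}=T_{\gamma a}$, and $\Fx\subset A$ acts by scalar multiplication.
\end{itemize}
Morphisms are graded linear maps commuting with both actions. Then $\mc{M}_F(Y)$ is a semisimple Tannakian category over $F$, and its gerbe of fiber functors is
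\begin{enumerate}
\item $\mc{E}_{\Kal}$ if $Y=\Lambda_{\Q}$;
\item $\mc{E}_{\iso}$ if $Y=\mc{D}$;
\item $\mc{E}_{\iso}\times_F\mc{E}_{\Kal}$ if $Y=\mc{D}+\Lambda_{\Q}$.
\end{enumerate}
\end{thm}

Following \cite{BMD26}, we write $\RigIsoc_F$ for $\mc{M}_F(\Lambda_{\Q})$. For $p$-adic $F$ it is equivalent to the category defined there, since the two have the same gerbe. For global $F$, part (1) identifies the canonical class of \cite{Kal18, Dil23b} itself, which is finer information than its images at finite level.

The Weil group of a local field or of a function field is an explicit object. That of a number field is built from cohomology classes, so it is desirable to remove it from the description. We show that this can be done. Let $\wh{A}$ be defined like $A$, but with $\Gamma$ in place of $W_F$ and with decomposition groups in place of the archimedean Weil groups.

\begin{thm}\label{thm:galois}
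Let $F$ be a number field. The torsion subgroup of $\wh{A}$ is the group $\mu$ of roots of unity in $F_s$, and the following hold.
\begin{enumerate}
\item $\Rep(\mc{E}_{\Kal})$ is equivalent to the category of $\wh{A}_{\Q}$-graded $F_s$-vector spaces with actions of $\Gamma$ and $\wh{A}$ as in Theorem \ref{thm:main}, where now $T_a$ has degree $a\otimes 1$ and $\mu$ acts by scalar multiplication.
\item The same holds for $\mc{E}_{\iso}$ and $\mc{E}_{\iso}\times_F\mc{E}_{\Kal}$, with the explicit grading groups \eqref{eq:Yhat}.
\item Let $\widetilde{A}$ be an injective hull of the abelian group $\wh{A}$. As a Galois gerbe, $\mc{E}_{\Kal}$ is the group of pairs $(\phi,\gamma)\in\Aut(\widetilde{A})\times\Gamma$ such that $\phi$ restricts to $\gamma$ on $\wh{A}$.
\end{enumerate}
The categories in (1) and (2) involve no choice other than $F_s$ and $\dot V$.
\end{thm}

The character group $X_{\rig}=\Lambda_{\Q}/\Lambda$ of the band of $\mc{E}_{\Kal}$ consists of functions $x\colon\Gamma\to\Q/\Z$ if $F$ is local, and of tuples $(x_v)_v$ of such functions if $F$ is global. Our last theorem extends the classification in \cite[Theorem 1.2]{BMD26}.

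\begin{thm}\label{thm:simple}
The isomorphism classes of simple objects of $\RigIsoc_F$ correspond bijectively to the $\Gamma$-orbits in $X_{\rig}$. If $x$ has stabilizer $\Gamma_E$, the endomorphisms of the corresponding object form a central division algebra over $E$. Its invariant (if $F$ is local), or its invariant at a place $w$ above $v$ (if $F$ is global), is
\[
\sum_{\sigma\in\Gamma_E\backslash\Gamma}x(\sigma),\qquad\text{respectively}\qquad
\sum_{\sigma\in\Gamma_E\backslash\Gamma,\ \sigma\dot v\mid w}x_v(\sigma).
\]
The rank of the object is $s[E:F]$, where $s$ is the least common denominator of these invariants.
\end{thm}

The description also makes localization explicit (\S\ref{sec:loc}), and it gives gerbes with restricted ramification over rings of $S$-integers (\S\ref{sec:int}). Dillery constructs gerbes of this kind for function fields in \cite{Dil26} and asks whether they can be defined for number fields. We have not compared the two constructions in the function field case.

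The method combines two existing ideas. The first is to obtain the local Kaletha gerbe from modules over a graded algebra, as in \cite{BMD26}, or from a torsor under a pro-torus, as in \cite{Far22, DE26}. The second is the construction of Tate sequences from local and global fundamental classes, due to Tate \cite{Tat66}, Chinburg \cite{Chi85}, and Ritter and Weiss \cite{RW96}. At a fixed finite level, $A\to\mc{D}$ is a variant of the sequence of Ritter and Weiss, who likewise turn Weil groups into extensions of augmentation ideals. The lattices are also known: $\mc{D}+\Lambda_{\Q}$ is the module $M^{\mathrm{mid}}$ of Kaletha and Ta\"ibi \cite{KT}. What we add is that the symbols make these sequences strictly compatible as the field grows, that the gerbe of roots of the limit is exactly Kaletha's, and that passing to roots makes the connected component of the Weil group irrelevant.

Our description over a number field is Galois-theoretic. It does not provide an analogue of Frobenius, and we make no claim about the cohomology theory conjectured in \cite{Sch18}.

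\subsection{Preliminary notation}
\begin{itemize}
\item Finite extensions $E/F$ are taken in $F_s$, and $\Gamma_E\subseteq\Gamma$ is the subgroup fixing $E$. We write $\ov{F}$ for an algebraic closure of $F_s$. Haar measures on compact groups have mass one.
\item A \emph{$\Gamma$-module} is always discrete, and $\Ext_\Gamma$ is computed among discrete modules. We write $X_{\Q}=X\otimes\Q$, and $D(X)$ for the $F$-group of multiplicative type with character module $X$.
\item We identify $H^2(\Gamma_E,\Fx)$ with $\Br(E)$ through crossed products.
\item Weil groups are as in \cite[\S 1]{Tat79}. Reciprocity maps send uniformizers to arithmetic Frobenius elements. For a Galois extension $E/F$ of local fields, the extension $W_{E/F}$ of $\Gamma_{E/F}$ by $E^\times$ then has invariant $1/[E:F]$.
\item For global $F$, we write $V_E$ for the set of places of $E$, and $C_E=\A_E^\times/E^\times$. We put $\I=\varinjlim\A_E^\times$, $C=\varinjlim C_E$ and $\I_v=(F_s\otimes_FF_v)^\times\subset\I$.
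\item For global $F$, we fix a set $\dot V$ consisting of one place $\dot v$ of $F_s$ above each place $v$ of $F$. It determines decomposition groups $\Gamma_v$ and separable closures $F_{v,s}\supset F_s$. As required for the definition of $\mc{E}_{\Kal}$ (see \cite{KT}), we assume that $\bigcup_v\Gamma_v$ is dense in $\Gamma$.
\end{itemize}

\tableofcontents

\section{Construction of Tannakian categories}

\subsection{Modules}\label{sec:mod}
In this subsection and the next, $F$ is any field.

\begin{defn}
A \emph{presentation} $\bP=(A\xrightarrow{d}Y,\kappa)$ is a map of $\Gamma$-modules $d$ together with an equivariant homomorphism $\kappa\colon\ker d\to\Fx$. We put $X=\coker d$ and
\[
R=F_s[A]\big/\bigl(T_k-\kappa(k):k\in\ker d\bigr),
\]
where $(T_a)_{a\in A}$ is the standard basis of the group algebra. The ring $R$ carries an action of $\Gamma$, and it is graded with $T_a$ in degree $da$. Let $\mc{M}(\bP)$ be the category of finitely generated $Y$-graded $R$-modules $M$ with a smooth action of $\Gamma$ such that $\gamma(rm)=\gamma(r)\gamma(m)$ and $\gamma M_y=M_{\gamma y}$. Its tensor product is taken over $R$.

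A \emph{morphism} $\bP\to\bP'$ is a morphism of two-term complexes compatible with $\kappa$ and $\kappa'$.
\end{defn}

\begin{prop}\label{prop:tann}
The category $\mc{M}(\bP)$ is Tannakian over $F$, and its gerbe is banded by $D(X)$, which acts on $M_y$ through the image of $y$ in $X$. A morphism $\bP\to\bP'$ gives a tensor functor $M\mapsto M\otimes_RR'$, whose effect on bands is dual to $X\to X'$. This functor is an equivalence if $X\to X'$ is bijective.
\end{prop}

\begin{proof}
For each $\lambda\in dA$, the piece $R_\lambda$ is a line spanned by a unit. So $\Spec R$ is a torsor under $D(dA)$ over $F_s$, and it descends to a torsor $Z=\Spec R^\Gamma$ over $F$. The sequence
\begin{equation}\label{eq:D}
1\to D(X)\to D(Y)\to D(dA)\to 1
\end{equation}
is exact for the fpqc topology. Hence $[Z/D(Y)]$ is a gerbe banded by $D(X)$, namely the gerbe of liftings of $Z$ to a $D(Y)$-torsor.

By Galois descent, quasi-coherent sheaves on this gerbe are $Y$-graded $R$-modules with a compatible smooth $\Gamma$-action. A graded $R$-module is free: it equals $\bigoplus_yR\otimes_{F_s}M_y$, where $y$ runs over representatives of $X$. Thus $\mc{M}(\bP)$ is the category of vector bundles on $[Z/D(Y)]$. By Tannakian duality \cite{Del90} it is Tannakian, with $[Z/D(Y)]$ as its gerbe of fiber functors.

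The functor $M\mapsto M\otimes_RR'$ is pullback along $[Z'/D(Y')]\to[Z/D(Y)]$, and a morphism of gerbes that is an isomorphism on bands is an equivalence.
\end{proof}

Any extension of $\kappa$ to a homomorphism $A\to\ov{F}^\times$ gives a fiber functor $M\mapsto M\otimes_R\ov{F}$. The rank of $M$ is therefore $\sum_y\dim M_y$, summed over representatives of $X$.

The group $A\rtimes\Gamma$ acts on $Y$ by $(a,\gamma)y=da+\gamma y$. Let $x\in X$ have stabilizer $\Gamma_E$, and let $y\in Y$ lift $x$. The stabilizer $\mc{W}_y$ of $y$ is an extension of $\Gamma_E$ by $\ker d$, which is split over an open subgroup by $\gamma\mapsto(0,\gamma)$. Let $\beta_x\in\Br(E)$ be the class of its pushout along $\kappa$.

\begin{lem}\label{lem:blocks}
The category $\mc{M}(\bP)$ is semisimple, with one simple object for each $\Gamma$-orbit in $X$. The object attached to $x$ has rank $[E:F]\operatorname{ind}(\beta_x)$, and its endomorphism algebra is the central division algebra over $E$ of class $-\beta_x$.
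\end{lem}

\begin{proof}
An object is an $(A\rtimes\Gamma)$-equivariant family of vector spaces indexed by $Y$, and the orbits of $A\rtimes\Gamma$ in $Y$ correspond to the orbits of $\Gamma$ in $X$. So $\mc{M}(\bP)$ is the direct sum of the subcategories supported on single orbits. For the orbit of $y$, the functor $M\mapsto M_y$ is an equivalence onto the finite-dimensional smooth semilinear representations of $\mc{W}_y$ on which $\ker d$ acts through $\kappa$. The inverse is induction, which preserves smoothness because $A$ is a discrete module.

By Galois descent, these representations are the finite-dimensional modules over a crossed product $E$-algebra of class $\beta_x$. That category is semisimple with a single simple object. Its endomorphism algebra has class $-\beta_x$, and the corresponding $F_s$-vector space has dimension $\operatorname{ind}(\beta_x)$.
\end{proof}

\subsection{Cohomology classes}\label{sec:coh}
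For a countable $\Gamma$-module $X$ we use the standard identification
\begin{equation}\label{eq:ext}
H^i(F,D(X))=\Ext^i_\Gamma(X,\Fx).
\end{equation}
The left side is continuous Galois cohomology in characteristic zero, and in general it is the \v{C}ech cohomology of $\ov{F}/F$, as in \cite{Dil23a}. We recall where \eqref{eq:ext} comes from, because we also need its adelic form.

Write $X=Y_0/Y_1$, with $Y_0$ a countable direct sum of permutation lattices, and put $T=D(Y_0)$ and $U=D(Y_1)$. Each $Y_j$ is an increasing union of $\Gamma$-stable lattices of finite rank that are direct summands as abelian groups. For every $\Gamma$-module $N$, the group $\Ext^i_\Gamma(X,N)$ is the continuous hypercohomology of $\Hom(Y_0,N)\to\Hom(Y_1,N)$. Indeed, this holds for lattices of finite rank, and it passes to the limit because the transition maps on cochains are surjective. For $N=\Fx$ we get $H^i(F,T\to U)$, which gives \eqref{eq:ext}. For $F$ global and $N=\I$ we get the adelic hypercohomology
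\begin{equation}\label{eq:extA}
H^i(\A,T\to U)=\Ext^i_\Gamma(X,\I).
\end{equation}
For complexes of tori it makes no difference whether $F_s$ or $\ov{F}$ is used here \cite[Appendix A]{Dil23b}. For any other resolution of $D(X)$ by an inverse system of complexes of tori, there is still a natural map from left to right in \eqref{eq:extA}, which is all we shall need.

If $X$ is the increasing union of submodules $X_k$, there are Milnor sequences
\begin{equation}\label{eq:milnor}
0\to{\varprojlim}^1\Ext^{i-1}_\Gamma(X_k,N)\to\Ext^i_\Gamma(X,N)\to\varprojlim\Ext^i_\Gamma(X_k,N)\to0 .
\end{equation}

Now let $\bP$ be a presentation with $Y$ countable, and let $\eta\in\Ext^2_\Gamma(X,\Fx)$ be the class of its gerbe. It is the boundary of $[Z]$ for the sequence \eqref{eq:D}, and $[Z]$ is the pushout along $\kappa$ of the extension $0\to\ker d\to A\to dA\to0$. Hence \emph{$\eta$ is the image under $\kappa$ of the Yoneda class of}
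\[
0\to\ker d\to A\to Y\to X\to0 .
\]
We fix the sign convention for Yoneda classes so that this holds.

An element $x\in X^{\Gamma_E}$ gives a class $x^*\eta\in\Br(E)$, which is additive in $x$. The weight one representations of a $\mathbb{G}_m$-gerbe of class $\beta$ are the modules over a crossed product of class $\beta$. So the proof of Lemma \ref{lem:blocks} shows that
\begin{equation}\label{eq:beta}
x^*\eta=\beta_x
\end{equation}
when $\Gamma_E$ is the stabilizer of $x$. All signs below are determined by \eqref{eq:beta}.

\subsection{Symbols and transition maps}
The group $\Gamma$ acts on $\mc{F}$ on both sides, by $(\gamma f)(\sigma)=f(\gamma^{-1}\sigma)$ and $(f\gamma)(\sigma)=f(\sigma\gamma^{-1})$. Let $E/F$ be finite Galois with group $G$. Write $\mc{F}_E=\Z[G]\subset\mc{F}$ for the functions factoring through $G$, with basis $(\delta_g)_{g\in G}$.

Let $H\to\Gamma$ be a continuous homomorphism of topological groups. Let $H_E$ be the preimage of $\Gamma_E$, let $H_E^c$ be the closure of its commutator subgroup, and put $H_E^{\ab}=H_E/H_E^c$. Let $G_H$ be the image of $H$ in $G$.

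\begin{defn}\label{def:B}
The abelian group $B_E(H)$ has generators $[f,h]$, for $f\in\mc{F}_E$ and $h\in H$, and relations
\[
[f+f',h]=[f,h]+[f',h],\qquad[f,hh']=[f,h]+[fh,h'],\qquad[f,h]=0\ \text{ if }h\in H_E^c .
\]
It is a $G$-module via $g[f,h]=[gf,h]$. We define $d\colon B_E(H)\to\mc{F}_E$ by $d[f,h]=f-fh$.
\end{defn}

This construction is functorial in groups $H$ over $\Gamma$.

\begin{lem}\label{lem:B}
\begin{enumerate}
\item There is an exact sequence of $G$-modules
\[
0\to\Z[G]\otimes_{\Z[G_H]}H_E^{\ab}\to B_E(H)\xrightarrow{d}\mc{F}_E\to\Z[G/G_H]\to0,
\]
in which $G_H$ acts on $H_E^{\ab}$ by conjugation and the first map sends $g\otimes h$ to $[\delta_g,h]$.
\item For $K\supseteq E$ finite Galois over $F$, the rule $[f,h]\mapsto[f,h]$ defines a map $B_E(H)\to B_K(H)$. It sends $1\otimes h$ to $\sum_rr\otimes\Ver(h)$. Here $\Ver\colon H_E^{\ab}\to H_K^{\ab}$ is the transfer, and $r$ runs over representatives of $\Gamma_{K/E}$ modulo the image of $H_E$.
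\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $H'=H/H_E^c$, and let $I\subset\Z[H']$ be the augmentation ideal. The bar resolution identifies $B_E(H)$ with $\mc{F}_E\otimes_{\Z[H']}I$ through $[f,h]\mapsto f\otimes(h-1)$. So the kernel and cokernel of $d$ are $H_1(H',\mc{F}_E)$ and $H_0(H',\mc{F}_E)$. As a right $H'$-module, $\mc{F}_E$ is a direct sum of copies of $\Z[H_E\backslash H]$ indexed by $G/G_H$, and Shapiro's lemma gives the sequence. The $G$-action is as stated because the relations give $[\delta_gk,h]=[\delta_g,khk^{-1}]$ for $k\in H$ and $h\in H_E$.

(2) Let $h\in H_E$. Choose representatives $k_i$ of $H_K\backslash H_E$, and write $k_ih=h_ik_{j(i)}$ with $h_i\in H_K$. With $\delta_1\in\mc{F}_K$, expanding $[\delta_1,k_ih]$ in two ways gives
\[
[\delta_1,k_i]+[\delta_1k_i,h]=[\delta_1,h_i]+[\delta_1,k_{j(i)}].
\]
Summing over $i$, we get $[\sum_i\delta_1k_i,h]=[\delta_1,\Ver(h)]$. The characteristic function of $\Gamma_E$ is $\sum_r\sum_ir\delta_1k_i$, which proves the formula. The transfer is continuous and so kills $H_E^c$. Hence the third relation of $B_E(H)$ holds in $B_K(H)$, and the first two hold trivially.
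\end{proof}

We put $B(H)=\varinjlim_EB_E(H)$.

\subsection{Local fields}\label{sec:local}
Let $F$ be local. Reciprocity identifies $W_E^{\ab}$ with $E^\times$, and the transfer with the inclusion $E^\times\subseteq K^\times$. By Lemma \ref{lem:B}, the group $A=B(W_F)$ fits into an exact sequence
\[
1\to\Fx\to A\xrightarrow{d}\Lambda\to0,\qquad\Lambda=\Bigl\{f\in\mc{F}:\int_\Gamma f=0\Bigr\}.
\]
For $\Lambda\subseteq Y\subseteq\mc{F}_{\Q}$ we obtain a presentation $(A\to Y,\mathrm{id})$, whose category is $\mc{M}_F(Y)$. Put
\[
X_{\iso}=\mc{F}/\Lambda,\qquad X_{\rig}=\Lambda_{\Q}/\Lambda,
\]
and let $\eta_{\iso}$ and $\eta_{\rig}$ be the classes for $Y=\mc{F}$ and $Y=\Lambda_{\Q}$.

Integration identifies $X_{\iso}$ with $\bigcup_E\frac{1}{[E:F]}\Z$, the character group of the band of $\mc{E}_{\iso}$. The module $X_{\rig}=\varinjlim_E(\Q/\Z)[\Gamma_{E/F}]_0$ is the character group of Kaletha's band $u$. We regard it as a submodule of $\mc{F}\otimes\Q/\Z$.

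\begin{prop}\label{prop:local}
The classes $\eta_{\iso}$ and $\eta_{\rig}$ are those of $\mc{E}_{\iso}$ and $\mc{E}_{\Kal}$. For every finite separable extension $E/F$ and every $x\in X_{\rig}^{\Gamma_E}$,
\begin{equation}\label{eq:inv}
\inv_E(x^*\eta_{\rig})=-\sum_{\sigma\in\Gamma_E\backslash\Gamma}x(\sigma).
\end{equation}
\end{prop}

\begin{proof}
Let $K/F$ be finite Galois. The presentation $B_K(W_F)\to\mc{F}_K$ has cokernel $\Z$, generated by $\delta_1$. Write $\bar w$ for the image of $w\in W_{K/F}$ in $\Gamma_{K/F}$. The map $w\mapsto([\delta_1,w],\bar w)$ is a homomorphism from $W_{K/F}$ to the stabilizer of $\delta_1$ in $B_K(W_F)\rtimes\Gamma_{K/F}$. It induces the identity on $K^\times$ and on $\Gamma_{K/F}$, so it is an isomorphism. By \eqref{eq:beta}, $\delta_1^*\eta_{\iso}$ is the fundamental class of $K/F$. This property, for all $K$, holds by definition for the class of $\mc{E}_{\iso}$, and it determines that class by \eqref{eq:milnor} and Hilbert 90. It also gives
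\[
\inv_F(f^*\eta_{\iso})=\int_\Gamma f\qquad(f\in\mc{F}).
\]

To prove \eqref{eq:inv}, let $\eta$ be the class for $Y=\mc{F}_{\Q}$. It restricts to $\eta_{\iso}$ and to $\eta_{\rig}$. Choose $\lambda\in\Lambda_{\Q}$ representing $x$, and choose $q\in\mc{F}_{\Q}^{\Gamma_E}$ lifting the function $x$. Then $f=q-\lambda$ lies in $\mc{F}$, we have $\int f=\int q$, and $x=q-f$ in $\mc{F}_{\Q}/\Lambda$. The class $q^*\eta\in\Br(E)$ vanishes, because $q$ is already invariant in $Y$. Restriction from $F$ to $E$ multiplies invariants by $[E:F]$. Therefore $\inv_E(x^*\eta)=-[E:F]\int q$, which is \eqref{eq:inv}.

Finally, $X_{\rig}^\Gamma$ is the group of constant functions with value in $\Q/\Z$, $\frac12\Z/\Z$ or $0$, according as $F$ is non-archimedean, real or complex. By \cite[Theorem 3.1]{Kal16} and \cite[Theorem 3.4]{Dil23a}, the map $\xi\mapsto(x\mapsto\inv_Fx^*\xi)$ is an isomorphism from $H^2(F,u)$ to $\Hom(X_{\rig}^\Gamma,\Q/\Z)$. The class of $\mc{E}_{\Kal}$ is defined as the one corresponding to $x\mapsto-x$. By \eqref{eq:inv} with $E=F$, it is $\eta_{\rig}$.
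\end{proof}

\subsection{Global fields}\label{sec:global}
Let $F$ be global, and write $W_v=W_{F_v}$. By \cite[Proposition 1.6.1]{Tat79}, there are continuous homomorphisms $\theta_v\colon W_v\to W_F$ over $\Gamma_v\subset\Gamma$ that induce the natural maps $E_{\dot v}^\times\to C_E$ for all $E$. We fix them. For $E/F$ finite Galois with group $G$, let $G_v$ be the image of $\Gamma_v$. Lemma \ref{lem:B} gives exact sequences
\begin{gather*}
1\to(E\otimes_FF_v)^\times\to B_E(W_v)\to\mc{F}_E\to\Z[G/G_v]\to0,\\
1\to C_E\to B_E(W_F)\to\mc{F}_E\to\Z\to0 ,
\end{gather*}
and the transition maps restrict to the natural inclusions on the left-hand terms. The image of $d$ on $B(W_v)$ is
\[
\Lambda^{(v)}=\Bigl\{f\in\mc{F}:\int_{\Gamma_v}f(\sigma\tau)\,d\tau=0\text{ for all }\sigma\in\Gamma\Bigr\}.
\]

Let $\bB_E$ be the group of $(b_v)\in\prod_vB_E(W_v)$ such that, for almost all $v$, the element $b_v$ is an integral unit of $E\otimes_FF_v$. It is an extension of $\bigoplus_v(\Lambda^{(v)}\cap\mc{F}_E)$ by $\A_E^\times$. It is generated by $\A_E^\times$ and $\bigoplus_vB_E(W_v)$, which intersect in $\bigoplus_v(E\otimes_F F_v)^\times$. So the projection $\A_E^\times\to C_E$ and the maps induced by the $\theta_v$ glue to a map $\Sigma\colon\bB_E\to B_E(W_F)$, compatibly with enlarging $E$. We put
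\[
A_E=\ker\Sigma,\qquad A=\varinjlim A_E,\qquad\bB=\varinjlim\bB_E .
\]
The componentwise degree sends $A$ to $\mc{D}=\{(f_v)\in\bigoplus_v\mc{F}:\sum_vf_v=0\}$.

\begin{lem}\label{lem:A}
\begin{enumerate}
\item The map $d\colon A\to\mc{D}$ has kernel $\Fx$ and image $\Lambda=\mc{D}\cap\bigoplus_v\Lambda^{(v)}$.
\item The module $X_{\iso}=\mc{D}/\Lambda$ is $\varinjlim_E\Z[V_E]_0$, where the subscript denotes degree zero and the transition maps are $w\mapsto\sum_{w'\mid w}[K_{w'}:E_w]w'$.
\item The module $X_{\rig}=\Lambda_{\Q}/\Lambda$ consists of the $(x_v)\in\bigoplus_v\mc{F}\otimes\Q/\Z$ with $\sum_vx_v=0$ such that $x_v=0$ for $v$ complex, and $x_v(\sigma c_v)=-x_v(\sigma)$ for $v$ real with $\Gamma_v=\{1,c_v\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The kernel at level $E$ is $\ker(\A_E^\times\to C_E)=E^\times$. An element of $\mc{D}\cap\bigoplus_v\Lambda^{(v)}$ lifts to some $b\in\bB_E$. Then $\Sigma(b)$ has degree zero, so it lies in $C_E$, and we can correct $b$ by an id\`ele to get an element of $A_E$.

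(2) The map $(f_v)\mapsto\sum_{v,g}f_v(g)\,g\dot v$ from $\bigoplus_v\mc{F}_E$ to $\Z[V_E]$ is surjective with kernel $\bigoplus_v(\Lambda^{(v)}\cap\mc{F}_E)$. It carries inclusion of functions to the stated transition maps. By our assumption on $\dot V$, each $h\in G$ lies in some $G_v$, and then $\delta_g-\delta_{gh}\in\Lambda^{(v)}$. Hence the groups $\Lambda^{(v)}\cap\mc{F}_E$ span the augmentation ideal of $\Z[G]$. A lift of an element of $\Z[V_E]_0$ can therefore be corrected so that it lies in $\mc{D}$.

(3) The sum map $\bigoplus_v\Lambda^{(v)}\to\mc{F}$ has kernel $\Lambda$, and its image and cokernel are torsion-free. So $X_{\rig}=\Lambda\otimes\Q/\Z$ is the kernel of $\bigoplus_v\Lambda^{(v)}\otimes\Q/\Z\to\mc{F}\otimes\Q/\Z$. For $v$ finite, $\mc{F}/\Lambda^{(v)}=\varinjlim\Z[G/G_v]$ is uniquely divisible, so $\Lambda^{(v)}\otimes\Q/\Z=\mc{F}\otimes\Q/\Z$. For $v$ archimedean, the definition of $\Lambda^{(v)}$ gives the stated conditions.
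\end{proof}

The module in (2) is the character group of Kottwitz's band. The module in (3) is the character group of Kaletha's band $P$. Indeed, $X^*(P)$ is defined as the direct limit of the groups of finitely supported functions $\varphi\colon G\times V_E\to\Q/\Z$ that have sum zero in each variable and are supported on the pairs $(\sigma,\sigma\dot v)$; see \cite[\S 3.3]{Kal18}, \cite[\S 2]{KT} and \cite[\S 3]{Dil23b}. The dictionary is $x_v(\sigma)=\varphi(\sigma,\sigma\dot v)$.

As in the local case, $\mc{M}_F(Y)$ is the category of the presentation $(A\to Y,\mathrm{id})$. We write $\eta_{\iso}$ and $\eta_{\rig}$ for the classes attached to $Y=\mc{D}$ and $Y=\Lambda_{\Q}$.

\subsection{The canonical classes}\label{sec:class}
We identify the two global classes by computing their adelic images. Let $A_v$, $\Lambda_v$, $X_{\bullet,v}$ and $\eta_{\bullet,v}$ be the objects of \S\ref{sec:local} for $F_v$, where $\bullet$ is $\iso$ or $\rig$. Put
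\[
Y_{\iso}^{(v)}=\mc{F},\qquad Y_{\rig}^{(v)}=\Lambda^{(v)}_{\Q},\qquad X_\bullet^{(v)}=Y_\bullet^{(v)}/\Lambda^{(v)},
\]
so that $X_\bullet\subset\bigoplus_vX_\bullet^{(v)}$. Restriction of functions to $\Gamma_v$ gives a map $X_\bullet^{(v)}\to X_{\bullet,v}$. The composite $X_\bullet\to X_{\bullet,v}$ is the usual localization map on character groups.

The module $\I_v$ is coinduced from the $\Gamma_v$-module $F_{v,s}^\times$. By Shapiro's lemma, the pullback of $\eta_{\bullet,v}$ to $X_\bullet^{(v)}$ defines a class
\[
\eta_\bullet^{(v)}\in\Ext^2_{\Gamma_v}(X_\bullet^{(v)},F_{v,s}^\times)=\Ext^2_\Gamma(X_\bullet^{(v)},\I_v).
\]
Together these give an element of $\prod_v\Ext^2_\Gamma(X_\bullet^{(v)},\I)=\Ext^2_\Gamma(\bigoplus_vX_\bullet^{(v)},\I)$. Let $\eta_\bullet^{\A}\in\Ext^2_\Gamma(X_\bullet,\I)$ be its restriction to $X_\bullet$.

By Proposition \ref{prop:local}, the $\eta_{\bullet,v}$ are the local canonical classes. With this understood, the following properties are part of the definitions of the global gerbes. They are all that we use.

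\begin{fact}\label{fact}
Let $\alpha$ and $\xi$ be the classes of $\mc{E}_{\iso}$ and $\mc{E}_{\Kal}$.
\begin{enumerate}
\item \textup{(\cite{Tat66}, \cite[\S\S 6, 8]{Kot14}.)} For every finite Galois $E/F$, the classes $\alpha$ and $\eta_{\iso}^{\A}$ have the same image in $\Ext^2_\Gamma(\Z[V_E]_0,\I)$.
\item \textup{(\cite[\S 3.5]{Kal18}, \cite[\S 3]{Dil23b}.)} The image of $\xi$ in $\Ext^2_\Gamma(X_{\rig},\I)$ is $\eta_{\rig}^{\A}$.
\end{enumerate}
\end{fact}

We spell out the translation. In (1), the restriction of $\alpha$ to $\Z[V_E]_0$ is the inflation of Tate's class $\alpha_3$. By construction, its adelic image is the restriction of the class $\alpha_2$ induced from the local fundamental classes. In (2), the references push a cocycle for each local canonical class along $u_v\to P$, apply a Shapiro map on cochains, and multiply over all $v$. The product is finite in each finite quotient of $P$. The class $\xi$ is required to have the same image as this product in $H^2(\A,T\to U)$. The factor at $v$ is obtained by restricting to $X_{\rig}$ a cocycle that represents $\eta_{\rig}^{(v)}$. So the product maps to $\eta_{\rig}^{\A}$ under \eqref{eq:extA}.

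\begin{lem}\label{lem:adelic}
The image of $\eta_\bullet$ in $\Ext^2_\Gamma(X_\bullet,\I)$ is $\eta_\bullet^{\A}$.
\end{lem}

\begin{proof}
The rule
\begin{equation}\label{eq:res}
\res_v\colon B(W_v)\to A_v,\qquad[f,w]\mapsto[f|_{\Gamma_v},w],
\end{equation}
respects the relations, is $\Gamma_v$-equivariant, and is compatible with degrees. On the kernels of $d$ it is the projection $\I_v\to F_{v,s}^\times$. By functoriality of Yoneda classes, the complex $B(W_v)\to Y_\bullet^{(v)}$ has class $\eta_\bullet^{(v)}$. This complex maps into
\[
\bB\to\bigoplus\nolimits_vY_\bullet^{(v)},
\]
which has kernel $\I$ and cokernel $\bigoplus_vX_\bullet^{(v)}$. So the class of the latter has the images of the $\eta_\bullet^{(v)}$ as its components. The complex defining $\eta_\bullet$ is a subcomplex of it, and the inclusion induces $\Fx\subset\I$ and $X_\bullet\subset\bigoplus_vX_\bullet^{(v)}$. The lemma follows by functoriality again.
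\end{proof}

\begin{lem}\label{lem:vanish}
We have $\Ext^1_\Gamma(X_{\rig},C)=0$.
\end{lem}

\begin{proof}
Fix a finite place $v_0$. By Lemma \ref{lem:A}(3), forgetting $x_{v_0}$ is an isomorphism $X_{\rig}\cong\bigoplus_{v\ne v_0}X_{\rig}^{(v)}$. A summand at a finite place is coinduced from the trivial group, and a summand at a complex place is zero. A summand at a real place is coinduced from $\Q/\Z$ with the sign action of $\Gamma_v$, whose $H^1$ is $(\Q/\Z)/2=0$. Hence $H^1(\Gamma,X_{\rig})=0$.

Write $X_{\rig}$ as an increasing union of finite submodules $X_k$. Tate's duality theorem for the id\`ele class formation gives natural isomorphisms
\[
\Ext^1_\Gamma(X_k,C)\cong\Hom(H^1(\Gamma,X_k),\Q/\Z),
\]
with no restriction on the characteristic \cite[I, Theorems 1.8 and 4.6]{Mil06}. The inverse limit of these groups is dual to $H^1(\Gamma,X_{\rig})$, so it vanishes.

If $\Gamma_E$ acts trivially on $X_k$, an equivariant map $X_k\to C$ takes values in the compact group of id\`ele classes of $E$ of norm one. So the groups $\Hom_\Gamma(X_k,C)$ are compact Hausdorff with continuous transition maps, and their $\varprojlim^1$ vanishes. Now apply \eqref{eq:milnor}.
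\end{proof}

\begin{prop}\label{prop:global}
We have $\eta_{\rig}=\xi$ and $\eta_{\iso}=\alpha$.
\end{prop}

\begin{proof}
We use the exact sequence $1\to\Fx\to\I\to C\to1$. By Fact \ref{fact}(2) and Lemma \ref{lem:adelic}, the difference $\eta_{\rig}-\xi$ comes from $\Ext^1_\Gamma(X_{\rig},C)$. It is zero by Lemma \ref{lem:vanish}.

Let $\epsilon_K$ be the restriction of $\eta_{\iso}-\alpha$ to $\Z[V_K]_0$. By Fact \ref{fact}(1) and Lemma \ref{lem:adelic}, it comes from $\Ext^1_\Gamma(\Z[V_K]_0,C)$. Given $E$, choose $K\supseteq E$ whose local degree $n$ over $F$ at some finite place $v_0$ is divisible by $[E:F]$. Then
\[
z=\frac{n}{[E:F]}\sum_{w\mid v_0}w\in\Z[V_K]
\]
is invariant and has degree $[K:E]$. The transition map $p\colon\Z[V_E]\to\Z[V_K]$ multiplies degrees by $[K:E]$. So $y\mapsto p(y)-\deg(y)z$ is an equivariant map $\Z[V_E]\to\Z[V_K]_0$ that agrees with $p$ on $\Z[V_E]_0$. Let $E^v\subseteq E$ be the decomposition field of $\dot v$. Since
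\[
\Ext^1_\Gamma(\Z[V_E],C)=\prod\nolimits_vH^1(\Gamma_{E^v},C)=0,
\]
the map $p^*\colon\Ext^1_\Gamma(\Z[V_K]_0,C)\to\Ext^1_\Gamma(\Z[V_E]_0,C)$ is zero. Therefore $\epsilon_E=p^*\epsilon_K=0$.

Finally, Hilbert 90 and the sequence $0\to\Z[V_E]_0\to\Z[V_E]\to\Z\to0$ identify $\Ext^1_\Gamma(\Z[V_E]_0,\Fx)$ with the kernel of $\Br(F)\to\prod_v\Br(E^v)$. This kernel is zero, because $E^v\subset F_v$. By \eqref{eq:milnor}, $\eta_{\iso}=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The category $\mc{M}_F(Y)$ is Tannakian and semisimple by Proposition \ref{prop:tann} and Lemma \ref{lem:blocks}. Parts (1) and (2) follow from Propositions \ref{prop:local} and \ref{prop:global}. Since $\mc{D}/\Lambda$ is torsion-free, we have $\mc{D}\cap\Lambda_{\Q}=\Lambda$. Thus $(\mc{D}+\Lambda_{\Q})/\Lambda=X_{\iso}\oplus X_{\rig}$, and the class for $Y=\mc{D}+\Lambda_{\Q}$ restricts to $\eta_{\iso}$ and $\eta_{\rig}$ on the two summands. This proves (3).
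\end{proof}

\subsection{Number fields without the Weil group}
Let $F$ be a number field. In this subsection $E$ runs over the totally imaginary finite Galois extensions of $F$. Put $H_v=W_v$ for $v$ finite and $H_v=\Gamma_v$ for $v$ archimedean. All of these are subgroups of $\Gamma$.

Let $\wh{\bB}_E$ be the restricted product of the $B_E(H_v)$, formed as in \S\ref{sec:global}. It is an extension of $\bigoplus_v(\Lambda^{(v)}\cap\mc{F}_E)$ by the group $\A_{E,f}^\times$ of finite id\`eles. For $b\in\wh{\bB}_E$, let $\wh{\Sigma}(b)\in B_E(\Gamma)$ be the sum of the images of the $b_v$. For almost all $v$, the term at $v$ lies in the subgroup of $\Gamma_E^{\ab}$ generated by inertia above $v$, so the sum converges. On $\A_{E,f}^\times$, the map $\wh{\Sigma}$ is the Artin map. We define
\[
\wh{A}=\varinjlim_E\ker\bigl(\wh{\Sigma}\colon\wh{\bB}_E\to B_E(\Gamma)\bigr).
\]
The global Weil group does not appear in this definition. We use it only in proofs, through the map $A\to\wh{A}$ induced by $W_v\to H_v$ and $W_F\to\Gamma$.

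\begin{lem}\label{lem:hat}
There is an exact sequence $1\to N\to\wh{A}\xrightarrow{d}\Lambda\to0$, in which $N$ is divisible with torsion subgroup $\mu$. The map $A\to\wh{A}$ induces the identity on $\mu$ and on $\Lambda$.
\end{lem}

\begin{proof}
Since $E$ is totally imaginary, the Artin map $\A_{E,f}^\times\to\Gamma_E^{\ab}$ is surjective, and its kernel is the closure $\ov{E^\times}$ of $E^\times$. The proof of Lemma \ref{lem:A}(1) gives the sequence with $N=\varinjlim\ov{E^\times}$. The map $A\to\wh{A}$ preserves degrees and restricts to the diagonal embedding $\Fx\to N$.

The integral units are open in $\A_{E,f}^\times$, so $\ov{E^\times}/E^\times=\ov{O_E^\times}/O_E^\times$. By Chevalley's theorem \cite{Che51}, every subgroup of finite index in $O_E^\times$ is a congruence subgroup, and so $\ov{O_E^\times}=O_E^\times\otimes\wh{\Z}$. Hence $\ov{E^\times}/E^\times=O_E^\times\otimes(\wh{\Z}/\Z)$ is uniquely divisible. Thus $N$ is an extension of a uniquely divisible group by the divisible group $\Fx$, and the lemma follows.
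\end{proof}

For Kottwitz's gerbe we also need an equivariant retraction $\pi\colon\mc{D}_{\Q}\to\Lambda_{\Q}$. Any retraction would do, and the following one involves no choice. Give $\mc{D}_{\Q}$ the invariant positive definite form $\sum_v\int_\Gamma f_vf'_v$. For an irreducible smooth $\Q$-representation $\rho$ of $\Gamma$ and $n\ge0$, let $U_{\rho,n}\subset\mc{D}_{\Q}$ be the $\rho$-isotypic part of the tuples supported at places of norm at most $n$. Archimedean places are given norm $1$. This space has finite dimension. Let $U'_{\rho,n}$, for $n\geq 1$, be the orthogonal complement of $U_{\rho,n-1}+(U_{\rho,n}\cap\Lambda_{\Q})$ in $U_{\rho,n}$. Induction on $n$ shows that
\[
U_{\rho,n}=(U_{\rho,n}\cap\Lambda_{\Q})\oplus\bigoplus\nolimits_{m\le n}U'_{\rho,m}.
\]
We let $\pi$ be the projection with kernel $\bigoplus_{\rho,n}U'_{\rho,n}$.

For $Y$ as in Theorem \ref{thm:main}, and for $A'=A$ or $A'=\wh{A}$, put
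\begin{equation}\label{eq:Yhat}
Y(A')=\{(y,a)\in Y\times A'_{\Q}:\pi(y)=da\}.
\end{equation}
We map $A'$ to $Y(A')$ by $a\mapsto(da,a\otimes1)$. The grading groups in Theorem \ref{thm:galois}(2) are the groups $Y(\wh{A})$ for $Y=\mc{D}$ and $Y=\mc{D}+\Lambda_{\Q}$. For $Y=\Lambda_{\Q}$ we simply have $Y(\wh{A})=\wh{A}_{\Q}$.

\begin{proof}[Proof of Theorem \ref{thm:galois}]
As $\Lambda$ is torsion-free, Lemma \ref{lem:hat} shows that both $A$ and $\wh{A}$ have torsion subgroup $\mu$. This subgroup is the kernel of $A'\to Y(A')$. So we have a presentation $\bP(A')$, with $\kappa$ the inclusion $\mu\subset\Fx$.

Let $N'=\ker(A'\to\Lambda)$. The projection $Y(A')\to Y$ is surjective with kernel $N'_{\Q}$, and $N'\to N'_{\Q}$ is surjective because $N'$ is divisible. Hence the projection identifies the cokernel of $\bP(A')$ with $Y/\Lambda$. We obtain morphisms of presentations
\[
\bP(\wh{A})\longleftarrow\bP(A)\longrightarrow(A\to Y,\mathrm{id})
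\]
that are bijective on cokernels. By Proposition \ref{prop:tann}, $\mc{M}(\bP(\wh{A}))$ is equivalent to $\mc{M}_F(Y)$. Parts (1) and (2) now follow from Theorem \ref{thm:main}.

For (3), take $Y=\Lambda_{\Q}$. Since $\mu$ is divisible, $\widetilde{A}$ is an extension of $\wh{A}_{\Q}$ by $\mu$ that restricts to $\wh{A}$ over $\wh{A}/\mu$. So the spectrum of $F_s[\widetilde{A}]/(T_\zeta-\zeta:\zeta\in\mu)$ is a $D(\wh{A}_{\Q})$-torsor lifting the torsor $Z$ of $\bP(\wh{A})$. In other words, it is an $F_s$-point of the gerbe. The associated Galois gerbe is the group of semilinear automorphisms of this point, and each pair $(\phi,\gamma)$ defines such an automorphism. The pairs surject onto $\Gamma$, because automorphisms extend to injective hulls. The pairs with $\gamma=1$ form the group $\Hom(\widetilde{A}/\wh{A},\mu)=P(F_s)$. So the map from pairs to the Galois gerbe is an isomorphism of extensions of $\Gamma$.
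\end{proof}

\section{The structure of $\RigIsoc_F$}

\subsection{Localization}\label{sec:loc}
Let $F$ be global, and let $R$ and $R_v$ be the rings attached to $A$ and $A_v$. With $\res_v$ as in \eqref{eq:res}, the maps
\[
A\to A_v,\quad b\mapsto\res_v(b_v),\qquad\qquad\Lambda_{\Q}\to\Lambda_{v,\Q},\quad f\mapsto f_v|_{\Gamma_v}
\]
form a $\Gamma_v$-equivariant morphism of complexes that extends $\Fx\subset F_{v,s}^\times$. They give a ring homomorphism $R\to R_v$ and an exact tensor functor
\[
\RigIsoc_F\to\RigIsoc_{F_v},\qquad M\mapsto M\otimes_RR_v,
\]
in which $M_f\otimes1$ is placed in degree $f_v|_{\Gamma_v}$. On bands it induces Kaletha's localization map $u_v\to P$. The same formulas define localization functors for $\mc{E}_{\iso}$ and for the product gerbe.

\subsection{Integral models}\label{sec:int}
Let $F$ be global, and let $S$ be a nonempty finite set of places containing the archimedean ones. Let $F^S\subset F_s$ be the maximal extension unramified outside $S$, and let $O^S$ be the integral closure of $O_{F,S}$ in $F^S$. Let $\Lambda_S\subset\Lambda$ consist of the tuples supported on $S$ whose entries factor through $\Gamma_{F^S/F}$. These subgroups are saturated and exhaust $\Lambda$. So the modules $X_S=\Lambda_S\otimes\Q/\Z$ are submodules of $X_{\rig}$, and they exhaust it.

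\begin{prop}
There is a gerbe $\mc{E}_S$ over $O_{F,S}$, banded by the group of multiplicative type with characters $X_S$, with the following properties.
\begin{enumerate}
\item Its generic fiber is the pushout of $\mc{E}_{\Kal}$ along $P\to D(X_S)$.
\item For each $v\notin S$, the morphism from the Kaletha gerbe of $F_v$ to $\mc{E}_S$ given by \S\ref{sec:loc} factors through an $O_{F_v}$-point of $\mc{E}_S$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A_S\subset A$ be the union, over $E\subset F^S$, of the groups of $b\in A_E$ such that $b_v$ is an integral unit of $E\otimes_FF_v$ for all $v\notin S$. We claim that
\[
1\to(O^S)^\times\to A_S\xrightarrow{d}\Lambda_S\to0
\]
is exact. Only surjectivity needs proof. An element of $\Lambda_S$ lifts to some $b\in A_E$ with $E\subset F^S$. For $v\notin S$ the component $b_v$ has degree zero, so it lies in $(E\otimes_FF_v)^\times$. These components define a fractional ideal of $O_{E,S}$. By the principal ideal theorem, this ideal becomes principal in a finite extension of $E$ inside $F^S$. Dividing $b$ by a generator gives an element of $A_S$.

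As in Proposition \ref{prop:tann}, the ring $O^S[A_S]/(T_e-e:e\in(O^S)^\times)$ defines a torsor over $O^S$. Since $O^S/O_{F,S}$ is a union of finite \'etale Galois extensions, it descends to a torsor $Z_S$ over $O_{F,S}$ under the pro-torus with characters $\Lambda_S$. Let $\mc{E}_S$ be the quotient stack of $Z_S$ by the pro-torus with characters $\Lambda_{S,\Q}$.

Its generic fiber is the gerbe of the presentation $A_S\to\Lambda_{S,\Q}$, which maps to $A\to\Lambda_{\Q}$. This gives (1). For $v\notin S$, the map $\Lambda_{S,\Q}\to\Lambda_{v,\Q}$ is zero. The map $A_S\to A_v$ is $\Gamma_v$-equivariant and takes values in the integral units of the maximal unramified extension of $F_v$. It therefore defines an $O_{F_v}$-point of $Z_S$ through which the localization factors, and this gives (2).
\end{proof}

\subsection{Classification of simple objects}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
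By Lemma \ref{lem:blocks} and \eqref{eq:beta}, the simple objects correspond to the orbits in $X_{\rig}$, and the division algebra attached to $x$ has class $-x^*\eta_{\rig}\in\Br(E)$. If $F$ is local, its invariant is given by \eqref{eq:inv}.

Let $F$ be global. Conjugating $(x,E,w)$ by an element of $\Gamma$ changes neither side of the asserted formula, so we may assume that $\dot v$ lies above $w$. By \S\ref{sec:loc}, the image of $x^*\eta_{\rig}$ in $\Br(E_w)$ is $(x_v|_{\Gamma_v})^*\eta_{\rig,v}$. The set $\Gamma_{E_w}\backslash\Gamma_v=\Gamma_E\backslash\Gamma_E\Gamma_v$ consists of the cosets $\sigma$ such that $\sigma\dot v$ lies above $w$. So the formula follows from \eqref{eq:inv} applied to $F_v$.

Over a local or global field, the index of a Brauer class equals its order. This gives the rank.
\end{proof}

\begin{ex}
Let $F=\R$ and $\Gamma=\{1,c\}$, and let $j\in W_{\R}$ lift $c$, so that $j^2=-1$. Let $T$ be the operator attached to $[\delta_1,j]$, whose degree generates $\Lambda$. The relation $[\delta_1,j^2]=[\delta_1,j]+c[\delta_1,j]$ says that $cTc=-T^{-1}$. An object of $\RigIsoc_{\R}$ is thus a $\Q$-graded complex vector space $M$, finitely generated over $\C[T^{\pm1}]$, with an antilinear involution $c$ such that
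\[
TM_q=M_{q+1},\qquad cM_q=M_{-q},\qquad cTc=-T^{-1}.
\]
On $M_0$ the map $c$ is a real structure. On $M_{1/2}$ the antilinear map $Tc$ has square $-1$, so it is a quaternionic structure. Each remaining class $\pm q\in\Q/\Z$ gives a simple object of rank two with endomorphism algebra $\C$.
\end{ex}

\begin{ex}
Let $F$ be global, and let $\Delta$ be a central division algebra over $F$. The constant functions $x_v=\inv_v(\Delta)$ define an invariant element of $X_{\rig}$. By Theorem \ref{thm:simple}, the corresponding simple object has endomorphism algebra $\Delta$, and its rank is the degree of $\Delta$. By Lemma \ref{lem:A}(3), every invariant element arises in this way. So the simple objects of $\RigIsoc_F$ on which the band acts by scalars are in bijection with $\Br(F)$.
\end{ex}

\end{document}
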